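\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Inv}[1]{\Phi(#1)}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Decomposing Inversion Sets by a Two-Coloured Cut]{Decomposing Inversion Sets of Permutations\\ by a Two-Coloured Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The inversions of a permutation $\alpha\in S_n$ form a subset $\Inv\alpha$ of
$\Delta_n^+=\{(i,j)\mid 1\leq i<j\leq n\}$. Dewji, Dimitrov, McCabe, Roth, Wehlau and Wilson classified the
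partitions of $\Delta_n^+$ into such subsets and determined which of them are irreducible.
We give a short, self-contained proof of their theorem which needs no induction.
It rests on one observation: for every such partition there is a $k$ with $1\leq k<n$ such that
at most two of the parts contain a pair $(i,j)$ with $i\leq k<j$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Write $[n]:=\{1,2,\dots,n\}$ and
$$\Delta_n^+:=\{(i,j)\mid 1\leq i<j\leq n\}.$$
The elements of $\Delta_n^+$ are called {\it roots}. The {\it inversion set} of
$\alpha=(\alpha(1),\dots,\alpha(n))\in S_n$ is
$$\Inv\alpha:=\{(i,j)\in\Delta_n^+\mid \alpha(i)>\alpha(j)\}.$$
It records the relative order of the values of $\alpha$, and so determines $\alpha$.
Put $I_n:=(1,2,\dots,n)$ and $J_n:=(n,\dots,2,1)$, with subscripts dropped when no confusion can result.
Then $\Inv{J\alpha}=\Delta_n^+\setminus\Inv\alpha$.

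\begin{definition}
An expression $\Inv\alpha=\Inv{\alpha_1}\sqcup\dots\sqcup\Inv{\alpha_r}$ as a disjoint union, with empty parts allowed,
is a {\it decomposition} of $\Inv\alpha$. The permutation $\alpha$ is {\it irreducible} if no decomposition of
$\Inv\alpha$ has two non-empty parts; in particular $I$ is irreducible.
A decomposition is {\it irreducible} if $\alpha_1,\dots,\alpha_r$ all are.
\end{definition}

This note concerns the following problem, which was solved by Dewji, Dimitrov, McCabe, Roth, Wehlau and
Wilson \cite{DDMRWW}.

\begin{problem}\label{problem}
Find the decompositions of $\Delta_n^+=\Inv{J_n}$, and decide which are irreducible.
\end{problem}

\subsection{}
Problem~\ref{problem} has two sources in geometry. By work of Ressayre \cite{R}, decompositions of $\Delta_n^+$
into three parts index the smallest regular faces of the Littlewood-Richardson cone.
By work of Dimitrov and Roth \cite{DR}, they also govern the non-vanishing of cup products of cohomology groups
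of line bundles on the flag variety. Both connections are explained in \cite[\S1.2]{DDMRWW}.

\subsection{}
The solution is phrased in terms of blocks and inflations.

\begin{definition}
An {\it interval} is a non-empty set of consecutive integers. An interval $B\subseteq[n]$ is a {\it block} of
$\alpha\in S_n$ if $\alpha(B)$ is an interval too. The permutation $\alpha$ is {\it simple} if its only blocks are
$[n]$ and the singletons.
\end{definition}

Since $\alpha$ and $J\alpha$ have the same blocks, one is simple exactly when the other is.

\begin{definition}
Cut $[n]$, from left to right, into intervals $U_1,\dots,U_m$ of sizes $z_1,\dots,z_m$, and let $\sigma\in S_m$ and
$\beta_b\in S_{z_b}$. The {\it inflation} $\sigma[\beta_1,\dots,\beta_m]$ is the permutation $\alpha\in S_n$ whose values on
each $U_b$ are in the same relative order as those of $\beta_b$, and for which all of $\alpha(U_b)$ lies below all of
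$\alpha(U_{b'})$ whenever $\sigma(b)<\sigma(b')$. Permutations of the form $J_2[\beta_1,\beta_2]$ are
{\it minus-decomposable}, and all others are {\it minus-indecomposable}.
\end{definition}

For $n\geq2$, each $\alpha\in S_n$ has exactly one expression $\sigma[\beta_1,\dots,\beta_m]$ with $m\geq 2$ in which
either $\sigma$ is simple and $m\geq4$, or $\sigma\in\{I_m,J_m\}$ and $m$ is as large as possible
(\cite[Theorem~1]{AAK}, as restated in \cite[Theorem~1.7]{DDMRWW}). This is the {\it simple form} of $\alpha$.
We quote this fact only in order to state the main theorem. Neither the uniqueness nor the maximality of $m$
enters the proof.

\subsection{}
Here is the result to be proved.

\begin{theorem}[{\cite[Theorem~1.10]{DDMRWW}}]\label{main}
Let $\Delta_n^+=\Inv{\alpha_1}\sqcup\dots\sqcup\Inv{\alpha_r}$ be a decomposition into non-empty parts, numbered so that
$(1,n)\in\Inv{\alpha_1}$. Let $\sigma_1[\beta_{11},\dots,\beta_{1m}]$ be the simple form of $\alpha_1$, with
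$\beta_{1b}\in S_{z_b}$. Then for each $a\geq2$ there are unique $\sigma_a\in S_m$ and $\beta_{ab}\in S_{z_b}$ with
$$\alpha_a=\sigma_a[\beta_{a1},\dots,\beta_{am}].$$
After renumbering $\alpha_2,\dots,\alpha_r$, they have the following properties.
\begin{itemize}
\item[(i)] $\Delta_m^+=\bigsqcup_{a=1}^r\Inv{\sigma_a}$, and $\Delta_{z_b}^+=\bigsqcup_{a=1}^r\Inv{\beta_{ab}}$ for every $b$.
\item[(ii)] If $\alpha_1$ is minus-decomposable, then $\sigma_1=J_m$ and $\sigma_a=I_m$ for $a\geq2$.
\item[(iii)] If $\alpha_1$ is minus-indecomposable, then $\sigma_1$ is simple, $\sigma_2=J_m\sigma_1$, and $\sigma_a=I_m$
for $a\geq3$.
\end{itemize}
The number $q$ of non-identity $\sigma_a$ is thus $1$ in case {\rm(ii)} and $2$ in case {\rm(iii)}.
The given decomposition of $\Delta_n^+$ is irreducible if and only if all of the following hold:
\begin{itemize}
\item[(a)] the decomposition of $\Delta_{z_b}^+$ in {\rm(i)} is irreducible for every $b$;
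\item[(b)] for each $a>q$ there is exactly one $b$ with $\beta_{ab}\neq I$;
\item[(c)] $\beta_{ab}=I$ for all $a\leq q$ and all $b$;
\item[(d)] $m=2$ if $\alpha_1$ is minus-decomposable.
\end{itemize}
\end{theorem}

\subsection{}
The difficulty lies in (iii) and in the closely related fact that simple permutations are irreducible.
We recall the existing approaches before describing ours.

\medskip\noindent
{\bf Earlier proofs.}
In \cite{DDMRWW}, irreducibility of simple permutations is proved by induction, using the Schmerl-Trotter
theorem \cite{ST}, an analysis of one-point deletions, and a separate treatment of four exceptional families.
A further argument with restriction maps then gives (iii).
Katth\"an \cite{K} describes the decompositions of any inversion set. He relies on Gallai's classification
\cite{G} of the edge classes of a graph, and on a theorem matching the strong modules of an inversion graph with the
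strong blocks of the permutation.
Dimitrov, Gigliotti, Ossip, Paquette and Wehlau \cite{DGOPW} treat all root systems by developing a theory of
inversion sets in quotient root systems. These last two papers prove more than Theorem~\ref{main}; we consider only
that theorem.

\medskip\noindent
{\bf Gallai colourings.}
Colour each root by the part containing it. The result is a transitive colouring in the terminology of
\cite{ABGLMR}, and in particular no triangle has three different colours.
The work closest to ours is that of Hartmann et al.\ \cite{HBMSWH}, who study these colourings by modular
decomposition. They invoke a theorem going back to Gallai (see \cite[Lemma~A]{GS}): if an edge-colouring of a complete
graph uses at least three colours and has no three-coloured triangle, then some colour forms a disconnected
spanning subgraph. That theorem is usually proved by induction on the number of vertices.

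\medskip\noindent
{\bf The present proof.}
The order on $[n]$ makes Gallai's theorem unnecessary. From the colours of $(1,2),\dots,(1,n)$ alone one can read off a cut
of $[n]$ crossed by at most two colours, and checking this takes four triangles (Lemma~\ref{cut}).
This is the step we believe to be new. We combine it with an ordered version (Lemma~\ref{component}) of the standard
argument that a connected component of one colour is a module; see \cite{G}, \cite{GS} and \cite[\S2]{HBMSWH}.
Part (iii) follows directly, and the irreducibility of simple permutations becomes a corollary.
No induction, exceptional permutations or theory of modular decomposition are needed, nor even the characterization of
inversion sets as the closed and co-closed sets of roots.

\subsection{} {\bf Organization of the paper.}
Routine facts about inflations are checked in \S\ref{prelim}. The colouring argument and the proof of
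Theorem~\ref{main} occupy \S\ref{colourings}.

\section{Preliminaries on inflations}\label{prelim}

Fix intervals $U_1,\dots,U_m$ as in the definition of inflation, with $m\geq2$; all inflations in this section refer
to them. Call a root {\it outer} if its two entries lie in different intervals.
For $\sigma\in S_m$ and $\beta\in S_{z_b}$ put
$$\widehat\sigma:=\sigma[I,\dots,I],\qquad \beta^{(b)}:=I_m[I,\dots,I,\beta,I,\dots,I],$$
with $\beta$ in position $b$. Thus $\Inv{\widehat\sigma}$ is the union of the sets $U_b\times U_{b'}$ over
$(b,b')\in\Inv\sigma$, and $\Inv{\beta^{(b)}}$ is $\Inv\beta$ translated into $U_b$. The definition of inflation says that
\begin{equation}\label{inflation}
\Inv{\sigma[\beta_1,\dots,\beta_m]}=\Inv{\widehat\sigma}\sqcup\Inv{\beta_1^{(1)}}\sqcup\dots\sqcup\Inv{\beta_m^{(m)}}.
\end{equation}

\begin{lemma}\label{recognize}
If the set of outer roots in $\Inv\alpha$ is $\Inv{\widehat\sigma}$, then $\alpha=\sigma[\beta_1,\dots,\beta_m]$ for some
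$\beta_b\in S_{z_b}$, and $\alpha$ has no other expression as an inflation on these intervals.
\end{lemma}

\begin{proof}
Let $\beta_b$ record the relative order of the values of $\alpha$ on $U_b$. By \eqref{inflation}, $\alpha$ and
$\sigma[\beta_1,\dots,\beta_m]$ have the same inversion set, so they are equal. Uniqueness holds because
\eqref{inflation} recovers $\Inv\sigma$ and each $\Inv{\beta_b}$ from $\Inv\alpha$.
\end{proof}

\begin{lemma}\label{easy}
The permutation $\beta^{(b)}$ is irreducible if and only if $\beta$ is.
The permutation $\widehat{J_m}$ is irreducible if and only if $m=2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{recognize}, a permutation whose inversions all lie within $U_b$ has the form $\gamma^{(b)}$.
So the decompositions of $\Inv{\beta^{(b)}}$ are exactly the translates of those of $\Inv\beta$.

Every non-empty inversion set contains a root $(i,i+1)$, and $\Inv{\widehat{J_2}}=U_1\times U_2$ contains only one such
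root. Hence $\widehat{J_2}$ is irreducible. For $m\geq3$, any $\tau\in S_m\setminus\{I,J\}$ gives a decomposition
$\Inv{\widehat{J_m}}=\Inv{\widehat\tau}\sqcup\Inv{\widehat{J\tau}}$ with two non-empty parts.
\end{proof}

The next fact is well known, and underlies the uniqueness of the simple form; see \cite{AA}.

\begin{lemma}\label{blocks}
Let $\alpha=\sigma[\beta_1,\dots,\beta_m]$ with $\sigma$ simple and $m\geq4$. Then $[n]$ is the only block of $\alpha$
which meets more than one $U_b$. In particular $\alpha$ is minus-indecomposable.
\end{lemma}

\begin{proof}
Let $B$ be such a block and let $P:=\{b\mid B\cap U_b\neq\emptyset\}$. As $B$ and $\alpha(B)$ are intervals, so are $P$ and
$\sigma(P)$. Hence $P=[m]$ by simplicity. It follows that $B\supseteq U_b$ when $b\notin\{1,m\}$, and that
$\alpha(B)\supseteq\alpha(U_b)$ when $\sigma(b)\notin\{1,m\}$. Every $b$ falls under one of these two cases, since otherwise
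$[m]\setminus\{b\}$ would be a block of $\sigma$. Thus $B=[n]$.
Consequently two proper blocks cannot cover $[n]$, which gives the last assertion.
\end{proof}

\section{Colourings and proof of the main theorem}\label{colourings}

Let $n\geq2$ and let $\Delta_n^+=\Inv{\alpha_1}\sqcup\dots\sqcup\Inv{\alpha_r}$ be any decomposition, with its parts in any order.
Give each root $(i,j)\in\Inv{\alpha_a}$ the {\it colour} $c(i,j)=c(j,i):=a$, and let $G_a$ be the graph on $[n]$ whose edges
are the roots of colour $a$. If $\alpha_a(i)>\alpha_a(k)$, then $\alpha_a(i)>\alpha_a(j)$ or $\alpha_a(j)>\alpha_a(k)$. Therefore
\begin{equation}\label{triangle}
c(i,k)\in\{c(i,j),\,c(j,k)\}\qquad\text{whenever } i<j<k.
\end{equation}

\begin{lemma}\label{cut}
For some $k$ with $1\leq k<n$, the roots $(i,j)$ with $i\leq k<j$ use at most two colours.
\end{lemma}

\begin{proof}
Call the colour of $(1,n)$ red. If every root $(1,j)$ is red, take $k=1$. Otherwise let $k$ be the largest index for which
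$(1,k)$ is not red, and call its colour blue. Then $1<k<n$.

Suppose that a root $(i,j)$ with $i\leq k<j$ is neither red nor blue. Since $(1,j)$ is red, $i\neq1$.
Apply \eqref{triangle} three times:
\begin{itemize}
\item the triple $1<i<j$ shows that $(1,i)$ is red, and in particular $i\neq k$;
\item the triple $1<i<k$ then shows that $(i,k)$ is blue;
\item the triple $1<k<j$ shows that $(k,j)$ is red.
\end{itemize}
Now the triple $i<k<j$ violates \eqref{triangle}.
\end{proof}

\begin{lemma}\label{component}
For every $a$, each connected component $B$ of $G_a$ is a block of $\alpha_1$.
\end{lemma}

\begin{proof}
Let $x\in[n]\setminus B$ and let $(i,j)$ be an edge of $G_a$ in $B$. Neither $c(x,i)$ nor $c(x,j)$ equals $a=c(i,j)$.
So \eqref{triangle} rules out $i<x<j$, and it gives $c(x,i)=c(x,j)$ both when $x<i$ and when $x>j$.
Thus $i$ and $j$ lie on the same side of $x$, and $\alpha_1$ inverts both or neither of the pairs $\{x,i\}$, $\{x,j\}$.
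Hence $\alpha_1(i)$ and $\alpha_1(j)$ lie on the same side of $\alpha_1(x)$.

Since $B$ is connected, all of $B$ lies on one side of $x$, and all of $\alpha_1(B)$ lies on one side of $\alpha_1(x)$.
This holds for every $x\notin B$, so $B$ and $\alpha_1(B)$ are intervals.
\end{proof}

\begin{proposition}\label{two}
Suppose that $\alpha_1=\sigma[\beta_1,\dots,\beta_m]$ on the intervals $U_1,\dots,U_m$, with $\sigma$ simple and $m\geq4$.
Then the outer roots not in $\Inv{\alpha_1}$ all have the same colour.
\end{proposition}

\begin{proof}
Let $a$ be the colour of an outer root. By Lemma~\ref{component}, the component of $G_a$ containing that root is a block of
$\alpha_1$. It meets more than one $U_b$, so it equals $[n]$ by Lemma~\ref{blocks}. Thus $G_a$ is connected, and has an edge
$(i,j)$ with $i\leq k<j$, where $k$ is given by Lemma~\ref{cut}. The outer roots therefore use at most two colours.
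One of these is the colour $1$, because $\sigma\neq I$.
\end{proof}

\begin{corollary}\label{simple}
If $\sigma\in S_m$ is simple and $m\geq4$, then $\widehat\sigma$ is irreducible for every choice of $U_1,\dots,U_m$.
\end{corollary}

\begin{proof}
Extend a given decomposition of $\Inv{\widehat\sigma}$ to one of $\Delta_n^+$ by adjoining, as the first part, the inversion
set of $J_n\widehat\sigma=(J_m\sigma)[J,\dots,J]$. Since $J_m\sigma$ is simple and $\Inv{\widehat\sigma}$ consists of outer roots,
Proposition~\ref{two} puts all of $\Inv{\widehat\sigma}$ in a single part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $U_1,\dots,U_m$ be the intervals of the simple form of $\alpha_1$. The outer root $(1,n)$ lies in $\Inv{\alpha_1}$, so
$\sigma_1\neq I_m$. This leaves two cases.

If $\sigma_1=J_m$, then $\alpha_1$ is minus-decomposable and $\Inv{\alpha_1}$ contains every outer root.
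So Lemma~\ref{recognize} applies to each $\alpha_a$ with $a\geq2$, with $\sigma_a=I_m$.

If $\sigma_1$ is simple and $m\geq4$, then $\alpha_1$ is minus-indecomposable by Lemma~\ref{blocks}.
The outer roots not in $\Inv{\alpha_1}$ form the non-empty set $\Inv{\widehat{J\sigma_1}}$. By Proposition~\ref{two} they
have a single colour, which we may number $2$. So Lemma~\ref{recognize} applies to $\alpha_2$ with $\sigma_2=J\sigma_1\neq I$,
and to each $\alpha_a$ with $a\geq3$, with $\sigma_a=I_m$.

This proves existence, uniqueness, (ii) and (iii). By \eqref{inflation}, a root in $U_b\times U_{b'}$, where $b<b'$, has
colour $a$ exactly when $(b,b')\in\Inv{\sigma_a}$, and a root within $U_b$ has colour $a$ exactly when it is the translate of
a root in $\Inv{\beta_{ab}}$. As every root has exactly one colour, (i) follows.

It remains to prove the criterion for irreducibility. If $\alpha_a$ is irreducible then, since $\alpha_a\neq I$,
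\eqref{inflation} shows that exactly one of $\sigma_a,\beta_{a1},\dots,\beta_{am}$ differs from the identity.
So (b) and (c) are necessary, and we may assume that they hold. For $a\leq q$ we then have $\alpha_a=\widehat{\sigma_a}$.
By Lemma~\ref{easy} and Corollary~\ref{simple}, these permutations are all irreducible if and only if (d) holds.
The $\alpha_a$ with $a>q$ are precisely the permutations $\beta_{ab}^{(b)}$ with $\beta_{ab}\neq I$.
By Lemma~\ref{easy}, they are all irreducible if and only if (a) holds.
\end{proof}

\begin{example}
We trace the argument on \cite[Example~1.11]{DDMRWW}, where
$$\alpha_1=(4,5,6,1,7,8,3,2),\quad \alpha_2=(5,3,4,8,1,2,6,7),\quad \alpha_3=(1,3,2,4,6,5,7,8).$$
Here $\sigma_1=(3,1,4,2)$, with intervals $\{1,2,3\}$, $\{4\}$, $\{5,6\}$, $\{7,8\}$.
The roots $(1,2),\dots,(1,8)$ have colours $2,2,1,2,2,1,1$, so Lemma~\ref{cut} selects $k=6$.
Only the colours $1$ and $2$ join $\{1,\dots,6\}$ to $\{7,8\}$, and hence $G_3$ is disconnected.
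Its components with more than one vertex are $\{2,3\}$ and $\{5,6\}$. They are proper blocks of $\alpha_1$, lying in $U_1$ and
$U_3$ respectively, and so $\sigma_3=I_4$.
\end{example}

\end{document}
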